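# A geometric bound on the mobility in diffusive nonequilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic nonconservative forces break the Sutherland–Einstein relation. What is known to survive is the quadratic bound $MM^\top\le D$ between the mobility and diffusion matrices, each in units of its free value. We show that for strong friction a further bound holds, which improves on the quadratic one whenever $\det D<1$. It is valid in every dimension $d\ge2$, arbitrarily far from equilibrium, and involves nothing but $M$ and $D$. For isotropic transport without drift it reads $M\le c\sqrt D+(1-c)D$, with $c=\sqrt{1-1/d}$. In the plane that is optimal for $D\le1$. There we also determine, up to limits, all matrix pairs $(M,D)$ that driftless forces can produce.

## 1. Introduction

The response of a Brownian particle to a small force is tied to the way it spreads when left alone. In thermal equilibrium the tie is an identity, due to Sutherland and Einstein [1,2]. Nonconservative forces destroy that identity, and one would like to know which combinations of mobility and diffusion then remain possible.

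Baiesi, Maes and Wynants [3] expressed the correction for periodic forces as a correlation between displacement and force. They deduced an upper bound on the mobility that is linear in the diffusion, and they raised the inverse problem of finding the forcing behind a measured pair. The strongest general bound known to us is quadratic and implies the linear one. It was found by Hayashi and Sasa [4] for a tilted potential on the line, and in matrix form by Dechant and Sasa [5]. Exact expressions for the correction are also given in [6,7]. More recently, fluctuations have been written exactly as squares of local responses [8,9]. For a uniform probing force those identities lead back to the quadratic bound.

The quadratic bound is a Cauchy–Schwarz inequality, and it ignores the geometry of the space in which the particle moves. Here we use that the local response is the Jacobian matrix of a map of the period cell onto itself. Our main results are the bounds (6)–(8) and the complete planar description (9)–(10). The latter also answers the existence part of the inverse problem for driftless planar forces, up to arbitrarily small errors. We work first with overdamped motion and then pass to small nonzero mass.

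Several tools come from elsewhere. Our volume inequality rests on a variant of Serre's determinant inequality for divergence-free tensors [10]. We prove it by the contact-set method of Alexandrov, Bakelman and Pucci, as used by Cabré [11], and treat the drift as Krylov treats time [12]. The positivity of planar Jacobians is known from the theory of composites [13]. The construction of forces combines a theorem on prescribed derivatives [14] with shear-enhanced diffusion [15].

Section 2 defines the model and states the results, and Section 3 compares them with three familiar cases. Section 4 constructs the forces that show optimality. The bounds are derived in Section 5. Three technical proofs are placed in the Appendix.

## 2. A general mobility–diffusion bound

A particle of mass $m$ moves in $\mathbb R^d$, $d\ge2$, according to
$$dr_t=v_t\,dt,\qquad m\,dv_t=[F(r_t)-\gamma m v_t]\,dt+\sqrt{2m\gamma T}\,dW_t. \tag{1}$$
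Here $W$ is a standard Brownian motion. The force $F$ is smooth, depends on position only, and is periodic with respect to some lattice. We choose units in which the temperature $T$ and the free mobility $\chi=1/(m\gamma)$ equal one. Strong friction then means small $m$, and the overdamped dynamics is
$$dr_t=F(r_t)\,dt+\sqrt2\,dW_t. \tag{2}$$

Start from the stationary state on the period torus, and let $\langle\,\cdot\,;\cdot\,\rangle$ denote covariance. The drift, diffusion and mobility are
$$V=\lim_{t\to\infty}\frac{\langle r_t-r_0\rangle}{t},\qquad D_{ij}=\lim_{t\to\infty}\frac{\langle (r_t-r_0)_i;(r_t-r_0)_j\rangle}{2t},$$
$$M_{ij}=\lim_{t\to\infty}\frac1t\,\frac{\partial}{\partial f_j}\langle (r_t-r_0)_i\rangle^f\Big|_{f=0},$$
where $f$ is a constant force added from time zero. These symbols refer to (2), and we write $M_m,D_m$ for (1). We call $F$ *driftless* when $V=0$. That is so, for example, if $F(-x)=-F(x)$, however strong the rotational part of $F$ may be.

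After insertion of the equation of motion, the modified Sutherland–Einstein relation of [3] takes the form
$$M_{ij}=\lim_{t\to\infty}\frac1{\sqrt2\,t}\big\langle (r_t-r_0)_i;W_{t,j}\big\rangle . \tag{3}$$
This follows from Girsanov's formula for either dynamics. The bound of [3] is
$$M_{ii}\le\tfrac12(D_{ii}+1), \tag{4}$$
and the stronger bound of [5] is the matrix inequality
$$MM^\top\le D. \tag{5}$$
The matrix $D$ is positive definite. Let $s_1\ge\dots\ge s_d\ge0$ be the singular values of $D^{-1/2}M$. Then (5) says that every $s_i$ is at most one.

**The bound.** Put $c_d=\sqrt{1-1/d}$. Every smooth periodic force satisfies
$$\frac1d\sum_{i=1}^d s_i\le c_d+(1-c_d)\,(\det D)^{1/(2d+4)}, \tag{6}$$
and every driftless one satisfies
$$\frac1d\sum_{i=1}^d s_i\le c_d+(1-c_d)\,(\det D)^{1/(2d)}. \tag{7}$$
Both inequalities are strict unless $F$ is constant. Their right-hand sides are less than one exactly when $\det D<1$. For scalar $M$ and $D$, with units restored, (7) becomes
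$$|M|\le c_d\sqrt{\frac{\chi D}{T}}+(1-c_d)\,\frac DT. \tag{8}$$
This is a weighted mean of the quadratic bound and the Sutherland–Einstein value.

**All planar pairs.** Call a pair $(M,D)$ with $D>0$ *attainable* if it is a limit of pairs that belong to smooth driftless periodic forces. The lattice may be chosen freely. For $d=2$, a pair is attainable if and only if either
$$s_1^2+s_2^2\le1, \tag{9}$$
or $\det M>0$ and there are $p_0,p_1,p_2,\alpha_1,\alpha_2\in[0,1]$ such that
$$\begin{gathered}p_0+p_1+p_2=1,\qquad p_0^2\alpha_1\alpha_2\le\det D,\\ s_i\le\bar s_i:=\sqrt{p_0\alpha_i}+\sqrt{p_i(1-\alpha_i)}\qquad(i=1,2).\end{gathered} \tag{10}$$
Section 5.2 gives the boundary of this region explicitly.

For scalar $D\le1$, the choice $p_0=\alpha_1=\alpha_2=\sqrt D$, $p_1=p_2$ shows that (8) is optimal in the plane. At $D=1/4$, for instance, (4) gives $M\le0.625$ and (5) gives $M\le0.5$. The true supremum is $(2+\sqrt2)/8\approx0.427$. When $\det M<0$, condition (9) improves on (5) for every $D$.

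**Optimality in every dimension.** For each $d\ge2$, a pair with $\det M\ge0$ is attainable if
$$\big(s_1\le1\ \text{ and }\ \det M\le\det D\big)\qquad\text{or}\qquad s_1=\dots=s_d=c_d. \tag{11}$$
By the first case together with (6), the equality $MM^\top=D$ can be approached if and only if $\det D\ge1$. By the second case, the constant $c_d$ in (6)–(8) cannot be lowered.

**Inertia.** For each fixed $F$,
$$M_m=M+O(\sqrt m),\qquad D_m=D+O(\sqrt m). \tag{12}$$
Such limits are known for conservative forces [16], and Appendix C gives a proof for general $F$. For constant $F$ one has $M_m=D_m=I$, and otherwise (6)–(7) are strict. Hence there is an $m_0(F)>0$ such that $M_m,D_m$ satisfy (6), and (7) if $F$ is driftless, for all $m<m_0(F)$ and without any correction term.

Rescaling space by $\ell$ and time by $\ell^2$ shows that the force $\ell^{-1}F(x/\ell)$ at mass $m$ has the same mobility and diffusion as $F$ at mass $m/\ell^2$. Every attainable pair can therefore also be approached with the inertial dynamics (1), at any prescribed mass.

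## 3. Familiar cases

**Pure diffusion.** For constant $F$ we have $M=D=I$, and (4)–(6) are equalities.

**A periodic potential.** For $F=-\nabla U$ with periodic $U$, the drift vanishes and $M=D$, so (5) gives $D\le I$. If $\det D=1$, then $M=D=I$, which is equality in (7). Thus $\det D<1$ for every nonconstant $U$. Since $D$ depends continuously on $F$, the regime in which (6) improves on (5) contains a neighbourhood of each such equilibrium. It also contains strongly driven systems: by (11), the scalar ratio $M/D$ can be arbitrarily large there.

**A magnetic field.** For planar motion in a constant perpendicular field $b$, the computation in [3] gives
$$M=\frac1{1+b^2}\begin{pmatrix}1&b\\-b&1\end{pmatrix},\qquad D=\frac{I}{1+b^2}.$$
Here $s_1=s_2=1$ although $\det D<1$. The restriction to forces that depend only on position can therefore not be dropped.

## 4. Forces with prescribed transport

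From now on $\int$ denotes integration over a period cell whose volume is normalized to one. We use the following design rule, proved in Appendix B.

*Divide a period cell into finitely many polyhedra. On each choose a constant number $q\ge0$, a constant matrix $A$ and a constant symmetric matrix $K$, and extend them periodically. Suppose that*
$$\nabla\cdot K=0,\qquad qAA^\top\le K,\qquad \int q=1,\qquad \det A\ge0,\qquad \int_{\{\det A>0\}}\frac1{\det A}\le1, \tag{13}$$
*and that $\int K>0$. Then the pair $M=\int qA$, $D=\int K$ is attainable.*

The divergence is meant in the sense of distributions. One may think of $q$ as the density of the particle and of $A$ as its local mobility, both in distorted coordinates $y$. The last condition says that the pieces fit into the cell once the distortion is undone.

For any pair with $D>0$, the singular value decomposition gives
$$D=BB^\top,\qquad M=B\,\mathrm{diag}(s_1,\dots,s_{d-1},\pm s_d)\,R. \tag{14}$$
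Here $\det B>0$, $R$ is a rotation, and the sign is that of $\det M$. We use the cell $y=B\eta$, $\eta\in[0,1]^d$, and matrices of the form $A=B\,\mathrm{diag}(h_1,\dots,h_d)R$.

### 4.1 Crossing channels

Let $d=2$, and take parameters as in (10), all strictly between $0$ and $1$. Set
$$K=B\,\mathrm{diag}\Big(\frac{\mathbf 1_{\{\eta_2<\alpha_2\}}}{\alpha_2},\frac{\mathbf 1_{\{\eta_1<\alpha_1\}}}{\alpha_1}\Big)B^\top .$$
This field is divergence-free and has mean $D$. Choose $q$ and $h$ from the table, and set them to zero in the rest of the cell.

| region | $q$ | $h_1$ | $h_2$ |
|---|---|---|---|
| $\eta_1<\alpha_1,\ \eta_2<\alpha_2$ | $p_0/(\alpha_1\alpha_2)$ | $\sqrt{\alpha_1/p_0}$ | $\sqrt{\alpha_2/p_0}$ |
| $\eta_1>\alpha_1,\ \eta_2<\alpha_2$ | $p_1/((1-\alpha_1)\alpha_2)$ | $\sqrt{(1-\alpha_1)/p_1}$ | $0$ |
| $\eta_1<\alpha_1,\ \eta_2>\alpha_2$ | $p_2/(\alpha_1(1-\alpha_2))$ | $0$ | $\sqrt{(1-\alpha_2)/p_2}$ |

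Then $qAA^\top=K$, $\int q=1$ and $\int qh_i=\bar s_i$. Only the crossing, in the first row, has $\det A>0$. It contributes $p_0\sqrt{\alpha_1\alpha_2/\det D}\le1$ to the last integral in (13).

Smaller values of $s_i$ are obtained by setting $h_i=0$ on a fraction $1-s_i/\bar s_i$ of each region, which preserves (13). Parameters equal to $0$ or $1$ are reached by taking limits. Thus (10) with $\det M>0$ is sufficient.

For (9), keep $K$ but put $q=0$ and $A=0$ on the crossing, and take $p_1+p_2=1$. Every $A$ is now singular, so $h_2$ may be given either sign. As $\alpha_1,\alpha_2\to0$ we reach all $s_i\le\sqrt{p_i}$. Thus (9) is sufficient as well.

### 4.2 Blocks and sheets

For the first case of (11), take $K=D$, $q=1$ and $h_i=\mathbf 1_{\{\eta_i<s_i\}}$. The last integral in (13) equals $\prod_i s_i/\det B=\det M/\det D\le1$.

For the second case, let $k=w^{-1}\mathbf 1_{[0,w]}$ and $\Pi_i=I-e_ie_i^\top$, with $e_i$ the coordinate vectors. Take
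$$K=\frac1{d-1}\sum_i k(\eta_i)\,B\Pi_iB^\top,\qquad q=\frac1d\sum_i k(\eta_i).$$
Put $A=c_d^{-1}B\Pi_iR$ where $\eta_i$ is the only coordinate below $w$, and $A=0$ elsewhere. Then (13) holds, with $\int K=D$ and $\int qA=(1-w)^{d-1}c_dBR$. Letting $w\to0$ completes the proof of (11).

## 5. The local mobility

Let $L=\Delta+F\cdot\nabla$ be the generator of (2), and let $\rho>0$ be its stationary density on the torus. For periodic functions we write $\langle g\rangle=\int\rho g$. Since $V=\langle F\rangle$, there is a smooth map $u$ such that $Lu=V$ and $u(x)-x$ is periodic. With $G_{ij}=\partial_ju_i$, Itô's formula gives
$$u(r_t)-u(r_0)=Vt+\sqrt2\int_0^tG(r_s)\,dW_s .$$
Because $u-x$ is bounded, (3) yields the standard representation (compare [8,9])
$$M=\langle G\rangle,\qquad D=\langle GG^\top\rangle . \tag{15}$$
The bound (5) is just the positivity of the variance of $G$.

Periodicity of $u-x$ gives $\int G=I$ and $\int\det G=1$. The first identity implies $D>0$. Our additional ingredient, proved in Appendix A, is the *volume inequality*
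$$\big\langle|\det G|^{1/N}\big\rangle\le(\det D)^{1/N}. \tag{16}$$
It holds with $N=d+1$ for every force, and with $N=d$ for driftless forces.

The reason for such an inequality is easy to picture. If $G$ were a small constant matrix wherever the particle is likely to be, then $u(r_t)$ would move like a free Brownian particle while staying in a small part of the torus.

With $B$ and $R$ from (14), put $H=B^{-1}GR^{-1}$. Then
$$\begin{gathered}\langle H\rangle=\mathrm{diag}(s_1,\dots,\pm s_d),\qquad \langle HH^\top\rangle=I,\\ \big\langle|\det H|^{1/N}\big\rangle\le(\det D)^{1/(2N)}.\end{gathered} \tag{17}$$

### 5.1 Arbitrary dimension

Let $S(x)$, $Q(x)$ and $\Gamma(x)$ be the arithmetic, quadratic and geometric means of the singular values of $H(x)$. Kober's inequality [17] states that, for nonnegative numbers $g_i$,
$$\frac1d\sum_i g_i^2-\Big(\prod_i g_i\Big)^{2/d}\le\frac1d\sum_{i<j}(g_i-g_j)^2 .$$
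In our notation that is $Q^2-\Gamma^2\le d\,(Q^2-S^2)$. Hence
$$S\le\sqrt{c_d^2Q^2+\Gamma^2/d}\le c_dQ+(1-c_d)\Gamma. \tag{18}$$
The second step bounds a strictly convex function of $\Gamma\in[0,Q]$ by its chord.

The absolute values of the diagonal entries of a matrix sum to at most the sum of its singular values. Also $\langle Q\rangle^2\le\langle Q^2\rangle=1$. Therefore
$$\frac1d\sum_i s_i\le\langle S\rangle\le c_d+(1-c_d)\langle\Gamma\rangle .$$
For driftless forces, (17) with $N=d$ now gives (7). In general, Hölder's inequality and $\langle\Gamma^2\rangle\le1$ give
$$\langle\Gamma\rangle\le\big\langle\Gamma^{d/(d+1)}\big\rangle^{\frac{d+1}{d+2}}\,\langle\Gamma^2\rangle^{\frac1{d+2}}\le(\det D)^{1/(2d+4)},$$
which proves (6).

Equality in either bound requires $Q\equiv1$, and $\Gamma\in\{0,1\}$ at every point. The function $\Gamma$ is continuous, and it is not identically zero because $\int\det G=1$. So $\Gamma\equiv1$, and $H$ is everywhere orthogonal. A smooth map with orthogonal Jacobian matrix is affine, and this applies to $B^{-1}u$. Thus $u=x+\text{const}$, and $F=Lu=V$ is constant. That proves strictness.

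### 5.2 The plane

Let $d=2$ and $V=0$. We show that (9) or (10) must hold. Together these conditions define a closed set of pairs with $D>0$, so they then hold for limits too.

**Orientation.** We first recall why $\det G>0$; see [13]. For a vector $e\ne0$, put $g=(\partial_1-i\partial_2)(e\cdot u)$. This function is periodic and not identically zero. From $Lu=0$ we get $|\partial_{\bar z}g|\le C|g|$, where $z=x_1+ix_2$. By the similarity principle [18], $g$ is locally a holomorphic function times a continuous nonvanishing factor. Its zeros are thus isolated and have positive winding numbers. By periodicity those numbers add up to zero over a cell, so there are no zeros. Hence $G$ is invertible everywhere, and $\int\det G=1$ fixes the sign.

Suppose now that $\det M\le0$, and put $P=\mathrm{diag}(s_1,s_2)H$. Since $\det P\ge0$,
$$(P_{11}-P_{22})^2\le \mathrm{tr}\,PP^\top-2\det P\le\mathrm{tr}\,PP^\top.$$
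By (17), $s_1^2+s_2^2=\langle P_{11}-P_{22}\rangle\le(s_1^2+s_2^2)^{1/2}$. That is (9).

If $\det M>0$ and $\det D\ge1$, then (10) holds with $p_0=\alpha_1=\alpha_2=1$, by (5). The remaining case is $\det M>0$ and $\kappa:=(\det D)^{1/4}<1$.

**Supporting lines.** Consider $\psi(t)=(\sqrt{1+t^4}-1)/t$ on $[0,1]$, with $\psi(0)=0$. Writing $t^2=\tan\varphi$, we find
$$\psi'(t)=2\sin\varphi-\tan(\varphi/2).$$
This increases from $0$ to $1$ as $\varphi$ runs from $0$ to $\pi/4$, so $\psi$ is convex. Let $\lambda t-\nu$ be its tangent at a given $\varphi$. Then $0\le\lambda\le1$ and $\nu\ge0$, with $\lambda=1$ at $\varphi=\pi/4$. Taking $t=\sqrt{g_2/g_1}$ gives
$$g_1+\lambda g_2\le\sqrt{g_1^2+g_2^2}+\nu\sqrt{g_1g_2}\qquad(g_1\ge g_2\ge0), \tag{19}$$
with equality at $(g_1,g_2)=(\cos\varphi,\sin\varphi)$.

Apply (19) to the singular values of $P=\mathrm{diag}(\ell_1,\ell_2)H$, where $\ell_i\ge0$ and $\ell_1^2+\ell_2^2=1$. Von Neumann's trace inequality gives $P_{11}+\lambda P_{22}\le g_1+\lambda g_2$. Averaging, and using (17) with $N=2$, we obtain
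$$\ell_1s_1+\lambda\ell_2s_2\le1+\nu\kappa\sqrt{\ell_1\ell_2}. \tag{20}$$

**Points of contact.** Given $\varphi$ and weights $p_0+p_1+p_2=1$, define
$$\begin{aligned}\ell_1^2&=p_1+p_0\cos^2\varphi,&\qquad \alpha_1&=p_0\cos^2\varphi/\ell_1^2,\\ \ell_2^2&=p_2+p_0\sin^2\varphi,& \alpha_2&=p_0\sin^2\varphi/\ell_2^2.\end{aligned}$$
The numbers $\bar s_i$ in (10) then satisfy $\ell_1\bar s_1=p_1+p_0\cos\varphi$ and $\ell_2\bar s_2=p_2+p_0\sin\varphi$. Suppose that $p_2=0$ or $\varphi=\pi/4$, so that $\lambda p_2=p_2$. Suppose also that
$$p_0^2\alpha_1\alpha_2=\kappa^4,\qquad\text{that is,}\qquad p_0^2\cos\varphi\sin\varphi=\kappa^2\ell_1\ell_2. \tag{21}$$
The equality case of (19) then shows that $(\bar s_1,\bar s_2)$ gives equality in (20).

These points form a continuous curve, parametrized by $p_0\in[\kappa^{4/3},\kappa]$. To describe it, let $p_*$ be the positive root of $p^3=\kappa^4(2-p)$, which lies in that interval.

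For $p_0\le p_*$ take $p_2=0$, so that $\alpha_2=1$. As $\varphi$ runs from $0$ to $\pi/4$, the value of $\alpha_1$ decreases from $p_0$ to $p_0/(2-p_0)$. That range contains $\kappa^4/p_0^2$, so (21) determines $\varphi$. At the endpoint $p_0=\kappa^{4/3}$, defined by continuity, we have $(\bar s_1,\bar s_2)=(1,\kappa^{2/3})$.

For $p_0\ge p_*$ take $\varphi=\pi/4$, and choose $\ell_1\ge\ell_2$ with $2\ell_1\ell_2=p_0^2/\kappa^2$. The weights $p_i=\ell_i^2-p_0/2$ are nonnegative because $p_0^3\ge\kappa^4(2-p_0)$. The two descriptions agree at $p_*$. At the endpoint $p_0=\kappa$ we have $\ell_1=\ell_2$ and $\bar s_1=\bar s_2$.

We can now conclude. If $s_2\le\kappa^{2/3}$, the first endpoint satisfies (10), since $s_1\le1$. Otherwise, (20) at the second endpoint shows that $s_2\le(s_1+s_2)/2$ is at most the value of $\bar s_2$ there. By continuity some point of the curve has $\bar s_2=s_2$. At that point (20) gives $s_1\le\bar s_1$. So (10) holds, and the planar description is proved.

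## 6. Conclusions

For strongly damped motion in a periodic force field, mobility and diffusion are more tightly linked than the quadratic bound suggests. That bound can be saturated in all directions precisely when $\det D$ is at least its free value. Below this threshold (6)–(8) apply. They need no knowledge of the force or of the dissipation. For driftless planar forces, (9)–(10) leave no further inequality to be found.

We have not determined the exact attainable set for $d\ge3$, nor the corresponding set when there is a drift. We also do not know whether (6) continues to hold for all masses.

## Appendix A. The volume inequality

**A smooth version.** Let $q,\omega$ be smooth positive probability densities on the torus, and let $K$ be a smooth positive definite matrix field with $\int K=D$. Assume that
$$\int\mathcal K\phi=0\quad\text{for all smooth periodic }\phi,\qquad \mathcal K\phi:=\mathrm{tr}(K\nabla^2\phi)+q\,V\cdot\nabla\phi. \tag{22}$$
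Put $\Theta(q,\omega,K)=(q\,\omega\det K)^{1/N}$ with $N=d+1$. If $V=0$ we may instead take $\Theta=(\omega\det K)^{1/N}$ with $N=d$. We claim that
$$\int\Theta\le(\det D)^{1/N}. \tag{23}$$
For $N=d$ and $\nabla\cdot K=0$, this is equivalent to Serre's periodic inequality [10].

A linear change of coordinates reduces the claim to $D=I$. Take first $N=d+1$, and put $\mu=1/\int\Theta$. The operator $\mathcal K$ is elliptic of index zero, and by the maximum principle its kernel consists of the constants. By (22) its range is therefore the space of functions with mean zero. So there is a smooth periodic $\phi$ with
$$q\,(1+V\cdot\nabla\phi)+\mathrm{tr}\big[K(I+\nabla^2\phi)\big]=N\mu\,\Theta .$$
Wherever $I+\nabla^2\phi\ge0$, the inequality between arithmetic and geometric means gives
$$(1+V\cdot\nabla\phi)_+\,\det(I+\nabla^2\phi)\le\mu^N\omega .$$

Consider the periodic Lipschitz function
$$h(z)=\min_{y\in\mathbb R^d}\big[\phi(y)+\tfrac12|y-z|^2\big],$$
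and let $\mathcal C$ be the closed set of points $y$ that are minimizers for some $z$. At a minimizer, $z=y+\nabla\phi(y)$ and $I+\nabla^2\phi(y)\ge0$. If $h$ is differentiable at $z$, then also $\nabla h(z)=z-y=\nabla\phi(y)$. The map $y\mapsto y+\nabla\phi(y)$ sends $\mathcal C$ onto the torus, so the area formula yields
$$1=\int(1+V\cdot\nabla h)\le\int_{\mathcal C}(1+V\cdot\nabla\phi)_+\det(I+\nabla^2\phi)\le\mu^N .$$
That is (23). For $V=0$ and $N=d$, omit the term $q(1+V\cdot\nabla\phi)$ from the equation for $\phi$ and repeat the argument.

**Application to $u$.** The map $u$ induces a map of the torus into itself, which need not be injective. Let $q$, $\omega$, $K$ be the images under $u$ of the measures $\rho\,dx$, $dx$, $\rho GG^\top dx$. Their total masses are $1$, $1$, $D$. Since
$$L(\phi\circ u)=\mathrm{tr}\big[GG^\top\nabla^2\phi(u)\big]+V\cdot\nabla\phi(u),$$
stationarity gives (22). Convolution with the heat kernel of the torus preserves (22), because $V$ is constant. It also makes $q,\omega,K$ smooth and strictly positive, so (23) applies to the smoothed fields.

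Let $J=|\det G|$. By the area formula, the three measures dominate those with the integrable densities
$$\sum_{x:\ u(x)=y,\ J(x)>0}\frac{(\rho,\ 1,\ \rho GG^\top)(x)}{J(x)}.$$
The smoothings of these densities converge almost everywhere along a subsequence. Since $\Theta$ is monotone and continuous, Fatou's lemma shows that the densities themselves satisfy (23).

Finally, $\Theta^{N/(N+1)}$ is the $(N+1)$th root of the determinant of a nonnegative block-diagonal matrix of size $N+1$. By Minkowski's determinant inequality it is superadditive, and hence so is $\Theta$. A single term of the sum above has $\Theta=\rho J^{1/N-1}$. Using the area formula once more,
$$(\det D)^{1/N}\ge\int dy\sum_{x:\ u(x)=y,\ J(x)>0}\rho J^{1/N-1}=\int\rho\,J^{1/N}dx .$$
This proves (16).

## Appendix B. Construction of the force

We prove the design rule (13). Each step changes the target pair by an arbitrarily small amount.

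**Removing singular matrices.** Replacing $(A,K)$ by $(tA,t^2K)$, with $t$ slightly above one, makes the last inequality in (13) strict. Perturb each singular $A$ to have rank exactly $d-1$. Then add a small multiple of $I$ to $K$, so that $K\ge qAA^\top+2\varepsilon I$ for some $\varepsilon>0$.

Consider a polyhedron on which $A$ is singular. Choose unit vectors $n,n'$ with $A^\top n=0$ and $An'=0$, with signs such that $\det(A+t\,nn'^\top)=ct$ for some $c>0$. Put $P=qAA^\top$, so that $Pn=0$. For any compactly supported $\phi$, the symmetric field
$$\mathcal E\phi=(\partial_n^2\phi)P-(P\nabla\partial_n\phi)\,n^\top-n\,(P\nabla\partial_n\phi)^\top+\mathrm{tr}(P\nabla^2\phi)\,nn^\top$$
has zero divergence and zero mean.

Let $\beta$ be the $1$-periodic function equal to $1/w$ on $[0,w]$ and to $0$ on $(w,1)$. Let $\theta$ be periodic with $\theta''=\beta-1$. Take a smooth cutoff $0\le\zeta\le1$ supported inside the polyhedron, and put $\phi=\tau^2\zeta(y)\,\theta(n\cdot y/\tau)$. With $\beta$ evaluated at $n\cdot y/\tau$, we have uniformly
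$$\mathcal E\phi=\zeta(\beta-1)P+O(\tau).$$
Define $K'=K+\mathcal E\phi$ and $q'=\zeta\beta q$. Set $A'=A+w^{2/3}nn'^\top$ where $\beta>0$, and $A'=I/w$ where $\beta=0$. Then
$$q'A'A'^\top\le\zeta\beta P+q\,w^{1/3}I,\qquad K'\ge\zeta\beta P+(2\varepsilon-O(\tau))I .$$
As $\tau\to0$, the integral of $1/\det A'$ over the polyhedron has a limit of at most $w^{1/3}/c+w^d$.

Do this on every singular piece and leave the other pieces unchanged. Choose first $\zeta$ close to one in mean, then $w$ small, then $\tau$ small. We obtain bounded fields with
$$\nabla\cdot K'=0,\qquad K'\ge q'A'A'^\top+\varepsilon I,\qquad\det A'>0,\qquad\int\frac1{\det A'}\le1 . \tag{24}$$
Moreover $\int K'=\int K$, while $\int q'$ and $\int q'A'$ are as close as we wish to $1$ and $\int qA$.

**Undoing the distortion.** We use the following case of the theorem of Goldstein, Grochulska and Hajłasz [14]. Let $\mathcal T$ be a measurable matrix field on a bounded domain, with $\det\mathcal T>0$ and with the mean of $\det\mathcal T$ at most one. Then there is a $C^1$ diffeomorphism $\Phi$ of the domain onto itself, equal to the identity near the boundary, such that $\nabla\Phi=\mathcal T$ on a set $E$ whose complement has arbitrarily small measure.

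Apply this to $\mathcal T=A'^{-1}$ on the open cell, and extend $\Phi-\mathrm{id}$ periodically. Put $u=\Phi^{-1}$, $G=\nabla u$, $J=\det G$, and
$$a=J\,G^{-1}K'(u)\,G^{-\top},\qquad \rho=J\,(q'\mathbf 1_E)(u)+\varepsilon' .$$
Where $u\in E$ we have $G=A'(u)$. So (24) gives $a\ge\rho I$ for small $\varepsilon'>0$. The substitution $y=u(x)$ turns $\nabla\cdot K'=0$ into $\nabla\cdot(a\nabla u_i)=0$, and it gives
$$\int\rho\,G=\int_Eq'A'+\varepsilon'I,\qquad\int GaG^\top=\int K' .$$
Divide $\rho$ and $a$ by $\int\rho$, which is close to one.

**Replacing excess diffusion by stirring.** Let $\sigma$ be a bounded, uniformly elliptic, periodic matrix field with symmetric part $\sigma^s$. Let $u^\sigma$ solve $\nabla\cdot(\sigma\nabla u_i^\sigma)=0$ with $u^\sigma-x$ periodic. With $G^\sigma=\nabla u^\sigma$, define
$$\mathcal M(\rho,\sigma)=\int\rho\,G^\sigma,\qquad\mathcal D(\sigma)=\int G^\sigma\sigma^s\,(G^\sigma)^\top .$$
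So far we have approximated the target by $(\mathcal M(\rho,a),\mathcal D(a))$. It remains to arrange that $\sigma$ is smooth and that $\sigma^s=\rho I$.

We need two continuity properties, both under uniform bounds and ellipticity. First, $\mathcal M$ and $\mathcal D$ are continuous under almost everywhere convergence of $\rho$ and $\sigma$, by the energy estimate. Second, at fixed $\rho$ they are continuous under H-convergence of $\sigma$ [19]. Indeed, H-convergence is local, and it implies weak convergence of gradients and fluxes whatever the boundary conditions. The matrix $\mathcal M$ is linear in the gradients, and $\mathcal D$ is the symmetric part of the mean flux matrix $\int\sigma(G^\sigma)^\top$.

By averaging over a fine grid we may take $\rho$ and $a$ piecewise constant. On each piece,
$$a=\rho I+\sum_{j=1}^dk_j\,\hat e_j\hat e_j^\top$$
with $k_j\ge0$ and unit vectors $\hat e_j$.

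Now let $\sigma_0$ be any constant elliptic matrix, and let $e\perp n$ be unit vectors. Alternate the two matrices $\sigma_0\pm b\,(en^\top-ne^\top)$ in equally thick layers normal to $n$. For a mean gradient $\xi$, the gradients in the layers are $\xi\pm t\,n$. Continuity of the normal flux requires $t=b\,(e\cdot\xi)/(n\cdot\sigma_0n)$, and the mean flux is then $\sigma_0\xi+bt\,e$. As the layers become thin, the coefficients therefore H-converge to
$$\sigma_0+\frac{b^2}{n\cdot\sigma_0n}\,ee^\top .$$
Thus one term $k_j\hat e_j\hat e_j^\top$ can be traded for a piecewise constant antisymmetric field, with an arbitrarily small change in $\mathcal M$ and $\mathcal D$. After $d$ such steps we have $\sigma^s=\rho I$. Mollifying $\rho$ and $\sigma$ preserves this relation.

Finally set $F_j=\rho^{-1}\sum_i\partial_i\sigma_{ij}$. Then $L=\rho^{-1}\nabla\cdot\sigma\nabla$, so $\rho$ is the stationary density and $V=\int\rho F=0$. By (15), the mobility and diffusion of $F$ are $\mathcal M(\rho,\sigma)$ and $\mathcal D(\sigma)$. The design rule is proved.

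## Appendix C. Small mass

Let $0<m\le1$ and $w=1+\sqrt m\,|v|$. Constants below depend on $F$ but not on $m$.

**Uniform mixing.** Solving the velocity equation in (1) gives
$$\langle w_t\rangle\le e^{-t}w_0+C.$$
It also gives $\langle w^2\rangle\le C$ in a stationary state.

Take two starting points $(r_0,v_0)$ and $(r_0',v_0')$ over the same cell, both with $w\le w_*$. Let $\zeta$ be smooth, equal to one near $t=0$ and to zero near $t=1$. Put
$$\delta_t=\zeta(t)\big[r_0'-r_0+m(v_0'-v_0)(1-e^{-t/m})\big].$$
If $r_t$ starts from the first point, then $r_t+\delta_t$ starts from the second. The two paths have the same position and velocity at time one. The second path solves (1) with the additional adapted force
$$m\ddot\delta_t+\dot\delta_t+F(r_t)-F(r_t+\delta_t),$$
which is bounded uniformly in $m$. By Girsanov's theorem, the time-one laws from the two starting points have relative entropy at most $C(w_*)$. By the Bretagnolle–Huber inequality, their total variation distance is at most $1-\frac12e^{-C(w_*)}$.

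Harris' theorem [20] states that such an overlap bound on the level sets of $w$, together with the above bound on $\langle w_t\rangle$, gives a unique stationary law $\pi_m$ and
$$|\langle g(r_t,v_t)\rangle-\pi_m(g)|\le Ce^{-ct}\,w_0\,\sup(|g|/w). \tag{25}$$
Its constants depend only on those two bounds, and hence not on $m$. Applying (25) to $v$ shows that the centred displacement is a martingale with stationary increments, up to a term bounded in mean square. The limits $M_m$ and $D_m$ therefore exist.

**Comparison with the overdamped motion.** The variable $Z=r+mv$ obeys $dZ=F(r)\,dt+\sqrt2\,dW$. With $u$ and $G$ from Section 5,
$$du(Z)=(V+e)\,dt+\sqrt2\,G(Z)\,dW,\qquad e=G(Z)\,[F(r)-F(Z)].$$
Here $|e|\le C\sqrt m\,w$. By (25), the stationary variance of $\int_0^te\,ds$ is at most $Cmt$. Also $u(Z)-r$ is bounded in mean square. So the centred displacement differs from $\sqrt2\int_0^tG(Z_s)\,dW_s$ by a term of mean square at most $C(1+mt)$. From (3) and the Cauchy–Schwarz inequality,
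$$M_m=\pi_m\big(G(Z)\big)+O(\sqrt m),\qquad D_m=\pi_m\big(GG^\top(Z)\big)+O(\sqrt m).$$

For a smooth periodic $g$, solve $L\phi=g-\int\rho g$. Stationarity of $\phi(Z)$ gives
$$\pi_m\big(g(Z)\big)-\int\rho g=\pi_m\big(\nabla\phi(Z)\cdot[F(Z)-F(r)]\big)=O(\sqrt m).$$
Taking for $g$ the entries of $G$ and $GG^\top$, and using (15), proves (12).
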